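# A braid-group proof of the Heckenberger–Schmüdgen theorem on quantum Levi-Civita connections

Claude

*Autonomous unpublished manuscript*

**Abstract.** Heckenberger and Schmüdgen proved that every invariant metric on the standard bicovariant calculi of $SL_q(N)$, $O_q(N)$ and $Sp_q(N)$ has a unique Levi-Civita connection. We give one short proof for all three series. A connection is encoded by an intertwiner $X$ of the third tensor power of the fundamental comodule. Compatibility with the metric says that $X$ anticommutes with the half twist, and the torsion prescribes the commutator of $X$ with an involution. A Koszul-type identity then determines $X$.

## 1. Introduction

**Previous work.** The theorem is [HS, Theorems 4.2 and 5.2], and to my knowledge the original proof is the only one. It first classifies the invariant metrics. It then counts bicovariant connections by decomposing tensor products, using the Lusztig–Rosso theory, and lists 6 spanning intertwiners for $SL_q(N)$ and 15 for $O_q(N)$ and $Sp_q(N)$. Finally it expands the two defining conditions in these intertwiners. This gives three linear systems, in 6, 6 and 15 unknowns, whose coefficients depend on $q$, $N$ and the metric. The calculations that produce and solve these systems are not printed.

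Bhowmick and Mukhopadhyay [BM] and Aschieri and Weber [AW] give invertibility criteria for other notions of metric compatibility. The criterion of [BM] was checked for $SU_q(2)$ by direct computation in [Mu]. The authors of [BM] note that their approach does not recover the results of [HS].

**What is new.** The proof in Section 3 needs no classification of metrics, no count or list of intertwiners, and no Schur–Weyl duality. The metric drops out of the compatibility condition. The only explicit calculation takes place in braid group representations of dimension at most three, and it is given in full.

The same proof allows any prescribed bicovariant torsion. For $SL_q(N)$ we also obtain one index-free formula valid for all the calculi. The appendix converts it into the two coordinate formulas stated in [HS, Theorem 4.2].

**Borrowed ideas.** The factorization of Woronowicz's braiding into four $R$-matrices goes back to [CSWW]. Separating the two kinds of strands is a device from the study of exterior algebras [S, HSü]. The anticommutator of two involutions is a standard tool in the theory of two projections, which Mesland and Rennie [MR] applied to Levi-Civita connections in a different framework. The small representations in Lemma 4 are the familiar ones of the Hecke and Birman–Murakami–Wenzl algebras. No result of these works, and no lemma of [HS], is assumed.

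## 2. Setting and statement

Let $q\in\mathbb C^\times$ not be a root of unity, and put $Q=q-q^{-1}$. Let $\mathcal A$ be the Hopf algebra $SL_q(N)$ with $N\ge2$, or $O_q(N)$ or $Sp_q(N)$ with $N\ge3$. It has generators $u^i_j$ and antipode $\kappa$, and $\kappa^2(u)=DuD^{-1}$ for the usual diagonal matrix $D$.

Comodules are right comodules. The fundamental comodule $U$ and its dual $U^*$ have coactions $e_j\mapsto e_i\otimes u^i_j$ and $e^i\mapsto e^m\otimes\kappa(u^i_m)$. Repeated indices are summed. If an operator $T$ acts on two tensor factors, $T_i$ denotes $T$ acting on factors $i,i+1$.

### Standard facts

We use the following textbook facts [FRT; KS, Chapters 8–10].

**(A)** Let $z^N=q$ for $SL_q(N)$, and $z^2=1$ otherwise. There is a universal $r$-form $\mathbf r$ on $\mathcal A$ whose braiding
$$\Psi_{W,W'}(w\otimes w')=w'_{(0)}\otimes w_{(0)}\,\mathbf r(w_{(1)}\otimes w'_{(1)})$$
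satisfies $\Psi_{U,U}=z^{-1}\hat R$. The form $\mathbf r$ is invariant under $\kappa\otimes\kappa$, and its convolution inverse is $\mathbf r\circ(\kappa\otimes1)$. The $L$-functionals are $l^{+i}_j=\mathbf r(\,\cdot\otimes u^i_j)$ and $l^{-i}_j=\mathbf r(\kappa(u^i_j)\otimes\cdot\,)$.

**(B)** The matrix $\hat R$ is diagonalizable. For $SL_q(N)$ its eigenvalues are $q$ and $-q^{-1}$. Otherwise there is one more eigenvalue, $c=q^{1-N}$ for $O_q(N)$ and $c=-q^{-1-N}$ for $Sp_q(N)$. Its eigenspace is spanned by an invariant tensor $\omega=C^i_j\,e_i\otimes e_j$, and
$$(\hat R-\hat R^{-1})^{ij}_{kl}=Q\big(\delta^i_k\delta^j_l-C^i_j(C^{-1})^k_l\big).$$

**(C)** The comodule $U$ is simple, and a scalar multiple of $D$ is the value on $u$ of a character of $\mathcal A$. As in every rigid braided category [EGNO, §§8.9–8.10], finite-dimensional comodules have natural isomorphisms $\phi_W:W\to W^{**}$ with
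$$\phi_W\otimes\phi_{W'}=\phi_{W\otimes W'}\Psi_{W',W}\Psi_{W,W'}.$$

### Definitions

The following definitions are those of [HS].

**Calculi.** The bicovariant bimodule $\Gamma=\Gamma_{\pm,z}$ is free over its space of left-invariant forms. This space is the comodule $V=U^*\otimes U$, with basis $\eta_{ij}=e^i\otimes e_j$. The right action $\xi\triangleleft f=\kappa(f_{(1)})\xi f_{(2)}$ on $V$ is
$$\eta_{ij}\triangleleft f=l^{\pm i}_m(f_{(1)})\;l^{\mp n}_j(\kappa f_{(2)})\;\eta_{mn}.\tag{1}$$
The two $L$-functionals may be formed with different scalars in (A), and the label $z$ in $\Gamma_{\pm,z}$ is the product of these scalars. For $O_q(N)$ and $Sp_q(N)$ one takes the upper sign. The differential is $df=\eta f-f\eta$, where $\eta=\sum_iD_{ii}^{-1}\eta_{ii}$ is an invariant element of $V$.

Woronowicz's braiding [W] is the bimodule automorphism $\sigma$ of $\Gamma\otimes_{\mathcal A}\Gamma$ given on $V\otimes V$ by
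$$\sigma(\xi\otimes\zeta)=\zeta_{(0)}\otimes(\xi\triangleleft\zeta_{(1)}).\tag{2}$$

**Two-forms.** Let $K\subset V\otimes V$ be $\ker(\sigma-1)$ for $SL_q(N)$. For the other two series, let $K$ be the sum of the eigenspaces of $\sigma$ for $1,q^N,q^{-N}$. The space of two-forms is $(\Gamma\otimes_{\mathcal A}\Gamma)/\mathcal AK$, with quotient map $\wedge$.

By (2), $\sigma(\xi\otimes\eta)=\eta\otimes\xi$ for $\xi\in V$, so $\eta\wedge\eta=0$. The rule $d(f\,df')=df\wedge df'$ then gives $d\xi=\eta\wedge\xi+\xi\wedge\eta$.

**Metrics.** An invariant metric is a nondegenerate left $\mathcal A$-linear map $g:\Gamma\otimes_{\mathcal A}\Gamma\to\mathcal A$ that respects both coactions. It therefore restricts to a nondegenerate comodule map $V\otimes V\to\mathbb C$. Its inverse is the invariant tensor $h\in V\otimes V$ with
$$(g\otimes1)(\xi\otimes h)=\xi=(1\otimes g)(h\otimes\xi)\qquad(\xi\in V).\tag{3}$$

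**Connections.** A connection is a linear map $\nabla:\Gamma\to\Gamma\otimes_{\mathcal A}\Gamma$ with $\nabla(f\xi)=df\otimes\xi+f\nabla\xi$. It is bicovariant if it commutes with both coactions. By restriction to $V$, and extension by the Leibniz rule, bicovariant connections are the same as comodule maps $V\to V\otimes V$.

The torsion of $\nabla$ is the left $\mathcal A$-linear map $d-\wedge\nabla$. The connection is compatible with $g$ if
$$(1\otimes g)(\nabla\xi\otimes\zeta)+(g\otimes1)(\xi\otimes\sigma\nabla\zeta)=d\,g(\xi\otimes\zeta)\qquad(\xi\in\Gamma,\ \zeta\in V).\tag{4}$$
The difference of the two sides is left $\mathcal A$-linear in $\xi$. So it suffices to take $\xi\in V$, and then the right side is zero.

A *Levi-Civita connection* is a bicovariant, compatible connection with zero torsion.

> **Theorem.** Every invariant metric $g$ on $\Gamma$ has exactly one Levi-Civita connection. More generally, for every bicovariant connection $\nabla_0$ there is exactly one bicovariant connection that is compatible with $g$ and has the same torsion as $\nabla_0$.
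>
> For $SL_q(N)$ and each calculus $\Gamma_{\pm,z}$, the Levi-Civita connection is
> $$\nabla\xi=\tfrac12\big(\eta\otimes\xi-\sigma^{-1}(\xi\otimes\eta)\big)+\tfrac{Q^2}2\big(g(\eta\otimes\xi)\,h-\xi\otimes\eta\big),\qquad\xi\in V.\tag{5}$$

The first assertion follows from the second, because $\nabla_0\xi=\eta\otimes\xi+\xi\otimes\eta$ for $\xi\in V$ defines a bicovariant connection with zero torsion.

## 3. Existence and uniqueness

For the upper sign in (1), put $R=\hat R$. For the lower sign, put $R=\hat R^{-1}$ and replace $\Psi_{W,W'}$ by the reverse braiding $\Psi_{W',W}^{-1}$. In both cases $\Psi_{U,U}$ is a multiple of $R$. Name the eigenvalues of $R$ as follows. For $SL_q(N)$, ignore everything that involves $c$.

| | $a$ | $b$ | $c$ |
|---|---|---|---|
| $SL_q(N)$ | $q^{\pm1}$ | $-a^{-1}$ | absent |
| $O_q(N)$ | $q$ | $-a^{-1}$ | $a^{1-N}$ |
| $Sp_q(N)$ | $-q^{-1}$ | $-a^{-1}$ | $a^{1+N}$ |

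Since $a$ is not a root of unity, no power of $a$ equals $-1$.

Let $E_n$ be the algebra of comodule endomorphisms of $U^{\otimes n}$. Let $P\in E_3$ be the spectral projection of $R_1$ for the eigenvalue $b$, and put
$$J=1-2P,\qquad\Delta=R_1R_2R_1,\qquad M=\tfrac12(J\Delta+\Delta J).$$
Then $J^2=1$. The braid relation gives $\Delta R_1=R_2\Delta$ and $\Delta R_2=R_1\Delta$.

**Lemma 1.** *$R$ is central in $E_2$, and $\Delta^2$ is central in $E_3$.*

*Proof.* Regard $\phi_W$ as a linear operator on $W$. By naturality, $\phi_{U^{\otimes n}}$ commutes with $E_n$. By Schur's lemma $\phi_U$ is a multiple of $D$. Thus $\phi_U^{\otimes n}$ is a multiple of the action of a character, and it also commutes with $E_n$.

By (C), the ratio of these two operators is the full twist. Up to a scalar, this is $R^2$ for $n=2$ and $\Delta^2$ for $n=3$. Finally, $R$ is a polynomial in $R^2$, because $a^2,b^2,c^2$ are distinct. ∎

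Since $J^2$ and $\Delta^2$ are central, $M$ commutes with $J$ and $\Delta$.

### The braiding is conjugation by $R$

**Lemma 2.** *For $n=2,3$ there is a linear isomorphism $V^{\otimes n}\cong\operatorname{End}_{\mathbb C}(U^{\otimes n})$ that maps the invariant tensors onto $E_n$ and turns $\sigma_i$ into $X\mapsto R_iXR_i^{-1}$.*

*Proof.* The scalars $z$ cancel when an $L$-functional is evaluated on a matrix coefficient $\kappa(u^i_m)u^n_j$ of $V$. Hence, for every choice of these scalars and every $\zeta\in V$, (A) gives
$$\Psi_{U,V}(e_j\otimes\zeta)=l^{\mp n}_j(\kappa\zeta_{(1)})\,\zeta_{(0)}\otimes e_n,\qquad
\Psi_{V,U^*}^{-1}(e^i\otimes\zeta)=l^{\pm i}_m(\zeta_{(1)})\,\zeta_{(0)}\otimes e^m.$$
Put $\psi=\Psi_{U,U^*}$. By (1), (2) and the hexagon identities,
$$\sigma=(\Psi_{V,U^*}^{-1}\otimes1)(1\otimes\Psi_{U,V})
=\psi_2^{-1}\,(\Psi_{U^*,U^*}^{-1}\otimes\Psi_{U,U})\,\psi_2.\tag{6}$$

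Let $\Sigma:V^{\otimes n}\to U^{\otimes n}\otimes U^{*\otimes n}$ be the comodule isomorphism that sorts the factors by repeatedly applying $\psi^{-1}:U^*\otimes U\to U\otimes U^*$. The order of the moves is immaterial, since two moves available at the same time act on disjoint factors.

The map $\Sigma\psi_{2i}^{-1}$ sorts the word in which the $i$th and $(i+1)$st copies of $V$ are replaced by $U^*U^*UU$. It moves each of the pairs $U^*U^*$ and $UU$ as a block. Naturality of $\Psi$ and (6) therefore give
$$\Sigma\sigma_i\Sigma^{-1}=(\Psi_{U,U})_i\otimes(\Psi_{U^*,U^*}^{-1})_i.$$

Identify $U^{*\otimes n}$ with the comodule $(U^{\otimes n})^*$, which reverses the order of the factors. The target of $\Sigma$ becomes $\operatorname{End}_{\mathbb C}(U^{\otimes n})$, with invariant part $E_n$. Since $\Psi_{U^*,U^*}$ is the transpose of $\Psi_{U,U}$, the operator $\sigma_i$ becomes $X\mapsto R_iXR_{n-i}^{-1}$. This proves the case $n=2$. For $n=3$, compose the identification with $X\mapsto X\Delta$. ∎

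Lemmas 1 and 2 show that $\sigma$ fixes every invariant element of $V\otimes V$. In particular,
$$\sigma h=h.\tag{7}$$

### The two conditions

Attach to a bicovariant connection $\nabla$ the invariant tensor
$$S=(\sigma\nabla\otimes1)h\in V^{\otimes3},$$
and let $X\in E_3$ correspond to $S$ under Lemma 2. By (3),
$$\sigma\nabla\xi=(1\otimes1\otimes g)(S\otimes\xi).\tag{8}$$
So $\nabla\mapsto X$ is a bijection from the bicovariant connections onto $E_3$. Let $S_0$ and $X_0$ belong to $\nabla_0$.

**Lemma 3.**

1. *$\nabla$ is compatible with $g$ if and only if $\Delta X=-X\Delta$.*
2. *$\nabla$ and $\nabla_0$ have the same torsion if and only if $[J,X]=[J,X_0]$.*

*Proof.* 1. Let $\Phi:V\otimes V\to V$ be the left side of (4). By (3),
$$(1\otimes\Phi\otimes1)(h\otimes h)=(1\otimes\nabla)h+S.$$
Since $h$ is nondegenerate, $\Phi=0$ exactly when this tensor vanishes.

Because $\nabla$ is a comodule map, (2) gives $\sigma_2\sigma_1(1\otimes\nabla)=(\nabla\otimes1)\sigma$ on $V\otimes V$. Put $\Theta=\sigma_1\sigma_2\sigma_1$. Using (7), we get $\Theta(1\otimes\nabla)h=S$. So compatibility means $\Theta S=-S$. By Lemma 2, $\Theta$ is conjugation by $\Delta$.

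2. The torsions agree exactly when $(\nabla-\nabla_0)V\subset K$. Since $\sigma K=K$, this means $S-S_0\in K\otimes V$.

Write endomorphisms of $U^{\otimes3}$ in block form with respect to the eigenspaces of $R_1$. By Lemma 2, $\sigma_1$ acts on the block $(s,t)$ as the scalar $s/t$, where $s,t\in\{a,b,c\}$. If both or neither of $s,t$ equal $b$, this scalar is $1$ or $(a/c)^{\pm1}=q^{\pm N}$. Otherwise it is the negative of a power of $a$, so it is none of these numbers. Hence $K\otimes V$ is the sum of the blocks of the first kind, which is the commutant of $J$. ∎

### The eigenvalues of $M$

In the classical case, $J$ and $\Delta$ are transpositions and $M$ is the mean of the two 3-cycles. Its eigenvalues are $1$ and $-\frac12$, and no two of them add up to zero. The next lemma is the quantum version of this observation.

**Lemma 4.** *The linear map $L:E_3\to E_3$ given by $L(X)=2(MX+XM)$ is bijective.*

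*Proof.* Suppose $L(X)=0$. Then $X$ commutes with $\Delta^2$ and anticommutes with $M$. So it maps the joint generalized eigenspace of $(\Delta^2,M)$ for $(\delta,m)$ into the one for $(\delta,-m)$. It suffices to show that $(\delta,m)$ and $(\delta,-m)$ never both occur on $U^{\otimes3}$. We find the joint eigenvalues on a submodule and on the quotient by it.

*The submodule (for $O_q(N)$ and $Sp_q(N)$).* Fix $y\in U$ and put
$$v=y\otimes\omega,\qquad v'=\omega\otimes y,\qquad w=v-v'.$$
Naturality of $\Psi$ with respect to $\omega$ gives $R_2R_1v=v'$ and $R_1R_2v'=v$. From (B),
$$R_1v'=cv',\qquad R_2v=cv,\qquad(R_1-R_1^{-1})v=Qw.$$
It follows that
$$\Delta v=cv',\qquad\Delta v'=cv,\qquad\Delta R_1^{\pm1}v=cR_1^{\mp1}v.$$
Thus $I_y=\operatorname{span}(v,v',R_1v)$ is stable under $R_1$ and $\Delta$, hence under $R_2$. On $I_y$ we have $\Delta^2=c^2$. Moreover,
$$(\Delta-c)v=-cw,\qquad(\Delta-c)v'=cw,\qquad(\Delta-c)R_1^{\pm1}v=\mp cQw.\tag{9}$$

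Since $Pv'=0$, we have $Pw=Pv$ and $PI_y=\mathbb CPw$. Insert
$$P=\frac{b\,(R_1-a-c+acR_1^{-1})}{(b-a)(b-c)}$$
and use (9), $Q=a+b$ and $ab=-1$. This gives
$$(\Delta-c)Pw=-c\,\frac{b^2+ac}{(b-a)(b-c)}\,w=-c(1+\mu)w,\qquad\text{where }\ \mu=\frac{b(a+c)}{(b-a)(b-c)}.$$

Now $M=\Delta-P\Delta-\Delta P$ and $\Delta w=-cw$. Therefore
$$Mw=-cw-(\Delta-c)Pw=c\mu\,w.$$
As $M$ commutes with $P$, it acts as $c\mu$ on $\operatorname{span}(w,Pw)$. On the quotient of $I_y$ by this span, $P=0$ and $\Delta=c$, so $M=c$. Hence the only possible joint eigenvalues on $I=\sum_yI_y$ are $(c^2,c)$ and $(c^2,c\mu)$.

*The quotient.* For $SL_q(N)$ put $I=0$. In every case $I$ contains the $c$-eigenspaces of $R_1$ and $R_2$. On $U^{\otimes3}/I$ we therefore have
$$R_i-R_i^{-1}=a+b,\qquad J=\frac{2R_1-a-b}{a-b}.$$
With $\rho=R_1R_2$, this gives
$$\Delta^2=\rho^3,\qquad M=\frac{(R_1+R_2^{-1})\Delta}{a-b}=\frac{\rho^2+\rho}{a-b}.$$

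Let $\rho x=rx$ with $x\neq0$. Then $R_2x=rR_1^{-1}x$. By the quadratic relation, $\operatorname{span}(x,R_2x)$ is stable under $R_1$ and $R_2$.

If this span is a line, the braid relation forces $R_1=R_2$ on it, so $r=a^{\pm2}$. If it is a plane, neither $R_i$ is scalar on it. Each then has determinant $ab=-1$, so $\det\Delta=-1$. But $\Delta x=rR_2x$ and $\Delta R_2x=r^2x$, so $\det\Delta=-r^3$. Hence $r^3=1$, and $r^2+r\in\{-1,2\}$.

*Comparison.* Every joint eigenvalue of $(\Delta^2,M)$ thus has one of three forms:

- (i) $(t^2,t)$ with $t\in\{a^3,a^{-3},c\}$;
- (ii) $\big(1,\frac{k}{a-b}\big)$ with $k\in\{-1,2\}$;
- (iii) $(c^2,c\mu)$.

Only type (ii) has first entry $1$, and no two values of $k$ add up to zero. In type (i), all the numbers $t$ are powers of $a$. So no two of them add up to zero, and $t^2=c^2$ forces $t=c$.

A pair $(\delta,m),(\delta,-m)$ would therefore require $\mu=0$ or $\mu=-1$. These equations say $a+c=0$ and $b^2+ac=0$, respectively. Each would make $-1$ a power of $a$, which is impossible. ∎

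### The Koszul identity

Put $Y=[J,X_0]$. By Lemma 3, we must show that exactly one $X\in E_3$ satisfies
$$\Delta X=-X\Delta,\qquad[J,X]=Y.\tag{10}$$
Expanding the commutators shows that
$$L(Z)=[\Delta,[J,Z]]\ \text{ if }\Delta Z=-Z\Delta,\qquad
L(Z)=[J,[\Delta,Z]]\ \text{ if }JZ=-ZJ.$$
So every solution of (10) satisfies
$$L(X)=[\Delta,Y].\tag{11}$$
Uniqueness follows from Lemma 4.

For existence, define $X$ by (11). The map $L$ commutes with left and right multiplication by $J$ and by $\Delta$. Also $JY=-YJ$. Hence
$$L(\Delta X+X\Delta)=[\Delta^2,Y]=0,\qquad L([J,X])=[J,[\Delta,Y]]=L(Y).$$
Since $L$ is injective, $X$ satisfies (10). This proves existence and uniqueness for all three series. ∎

## 4. The formula for $SL_q(N)$

Take $\nabla_0\xi=\eta\otimes\xi+\xi\otimes\eta$ and put $T=\eta\otimes h$. Then $S_0=(\sigma_1+1)T$. Consider the invariant tensor
$$S=\tfrac12(1-\Theta)(\sigma_1-Q^2)T.$$
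By Lemmas 1 and 2, $\Theta^2=1$ on invariant tensors. So $\Theta S=-S$, and the corresponding connection is compatible with $g$.

By (2), (7) and the invariance of $h$ and $\eta$,
$$\Theta T=h\otimes\eta,\qquad\Theta\sigma_1T=\sigma_2(h\otimes\eta)=\sigma_1^{-1}T.$$
Therefore
$$2S=(\sigma_1-\sigma_1^{-1}-Q^2)T+Q^2\,h\otimes\eta,\tag{12}$$
and
$$2(S_0-S)=(\sigma_1+\sigma_1^{-1}+q^2+q^{-2})T-Q^2\,h\otimes\eta.$$

By Lemma 2, $\sigma$ is diagonalizable with eigenvalues $1,-q^2,-q^{-2}$. So the first term on the right lies in $K\otimes V$. The second does too, by (7). Hence the connection has zero torsion. Substituting (12) into (8) gives (5), which completes the proof of the Theorem. ∎

## Appendix. Formula (5) in coordinates

This appendix is not needed for the Theorem. It recovers the expressions displayed in [HS, Theorem 4.2]. The letters $a,b,c,d$ now denote indices.

For $SL_q(N)$ we have $\eta=q^{-2i}\eta_{ii}$ and
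$$\hat R^{ij}_{kl}=q^{\delta_{ij}}\delta^i_l\delta^j_k+Q\,[i<j]\,\delta^i_k\delta^j_l,$$
where $[i<j]$ is $1$ if $i<j$ and $0$ otherwise. Fix $\xi=\eta_{ij}$, and put $\mathfrak s=\sum_kq^{-2k}$ and $H=q^{-2a}\eta_{ab}\otimes\eta_{ba}$.

The metric in [HS] is $g(\eta_{ij}\otimes\eta_{kl})=q^{2j}\alpha\delta_{il}\delta_{jk}+\beta\delta_{ij}\delta_{kl}$. It satisfies
$$g(\eta\otimes\xi)=(\alpha+\mathfrak s\beta)\delta_{ij},\qquad(1\otimes g)(H\otimes\xi)=\alpha\xi+\beta\delta_{ij}\eta.$$
Hence $h=\alpha^{-1}\big(H-\frac{\beta}{\alpha+\mathfrak s\beta}\,\eta\otimes\eta\big)$, and
$$g(\eta\otimes\xi)\,h=\delta_{ij}\big((1+\mathfrak s\beta/\alpha)H-(\beta/\alpha)\,\eta\otimes\eta\big).\tag{13}$$

**Mixed crossings.** Define
$$F_\pm(e^i\otimes e_j)=(\hat R^{\pm1})^{im}_{jp}\,e_m\otimes e^p,\qquad
G_\pm(e_m\otimes e^n)=q^{2n-2a}(\hat R^{\pm1})^{bn}_{am}\,e^a\otimes e_b.$$
We suppress powers of $z$, which cancel. By (A), $\Psi_{U,U^*}^{-1}=F_\pm$ and $\Psi_{U^*,U}=F_\mp$. Naturality with respect to $\eta$ gives
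$$(\Psi_{U,U^*}\otimes1)(y\otimes\eta)=(1\otimes\hat R^{\mp1})(\eta\otimes y)\qquad(y\in U),$$
which says that $\Psi_{U,U^*}=G_\mp$. Thus $G_\mp=F_\pm^{-1}$.

Put
$$\mathbf 1=e_m\otimes e^m,\qquad\tau(e_m\otimes e^n)=q^{2n}\delta_{mn},\qquad\iota(e_m\otimes e^n)=e_m\otimes\eta\otimes e^n.$$
The naturality identity above also gives, for $x\in U\otimes U^*$,
$$(1\otimes\Psi_{U\otimes U^*,U}^{-1})(\eta\otimes x)=(G_\mp\otimes G_\pm)\,\iota x.\tag{14}$$
Since $\mathbf 1$ is invariant, (14) shows that $(G_-\otimes G_+)\iota\mathbf 1=H$.

The relation $\hat R-\hat R^{-1}=Q$ gives
$$(F_+-F_-)\xi=Q\delta_{ij}\mathbf 1,\qquad(G_+-G_-)x=Q\,\tau(x)\,\eta.\tag{15}$$
Summing geometric series gives $G_+\mathbf 1=q^{2N+1}\eta$ and $F_\pm\eta=t_\pm\mathbf 1$, where $t_+=q^{-1}$ and $t_-=q^{-2N-1}$.

**Expansion.** By (6) and naturality with respect to $\eta$,
$$\sigma^{-1}(\xi\otimes\eta)=(1\otimes\Psi_{U,V}^{-1}\Psi_{V,U}^{-1})(\eta\otimes\xi)=(F_\pm)_2\,\hat R_3^{\mp2}\,(G_\pm)_2\,(\eta\otimes\xi).$$
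Insert $\hat R^{\mp2}=1\mp Q\hat R^{\mp1}$. Since $F_\pm G_\pm x=x\pm Qt_\pm\tau(x)\mathbf 1$, the first summand is $\eta\otimes\xi\pm Qt_\pm\,\eta_{ia}\otimes\eta_{aj}$. By naturality with respect to $F_\pm$ and (14), the second is $\mp QB_\pm$, where
$$B_\pm=(G_\mp\otimes G_\pm)\,\iota F_\pm\xi.$$
So (5) becomes
$$\tfrac2Q\nabla\xi=\pm B_\pm\mp t_\pm\,\eta_{ia}\otimes\eta_{aj}-Q\,\xi\otimes\eta+Q\,g(\eta\otimes\xi)\,h.\tag{16}$$

The cubic term used in [HS] is
$$A_{ij}=(G_+\otimes G_+)\,\iota F_+\xi=q^{2p-2a-2c}\hat R^{bn}_{am}\hat R^{dp}_{cn}\hat R^{im}_{jp}\,\eta_{ab}\otimes\eta_{cd}.$$
Use (15) to change the minus signs in $B_\pm$ to plus signs. Since $(\tau\otimes1)\iota=(1\otimes\tau)\iota=1$, we get
$$\begin{aligned}
B_+&=A_{ij}-Q\,\eta\otimes G_+F_+\xi\\
&=A_{ij}-Q\,\eta\otimes\xi-q^{2N+1}Q^2\delta_{ij}\,\eta\otimes\eta,\\[4pt]
B_-&=A_{ij}-Q\,\xi\otimes\eta-Q\delta_{ij}(G_+\otimes G_+)\iota\mathbf 1\\
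&=A_{ij}-Q\,\xi\otimes\eta-Q\delta_{ij}\big(H+q^{2N+1}Q\,\eta\otimes\eta\big).
\end{aligned}$$

Substitute these and (13) into (16). For $\Gamma_{+,z}$ the result is
$$\begin{aligned}
\nabla\eta_{ij}=\tfrac Q2\Big(&A_{ij}-q^{-1}\eta_{ia}\otimes\eta_{aj}-Q\,\eta_{ij}\otimes\eta-Q\,\eta\otimes\eta_{ij}\\
&+\delta_{ij}Q(1+\mathfrak s\beta/\alpha)H-\delta_{ij}(q^{2N+1}Q^2+Q\beta/\alpha)\,\eta\otimes\eta\Big).
\end{aligned}$$
For $\Gamma_{-,z}$ it is
$$\begin{aligned}
\nabla\eta_{ij}=\tfrac Q2\Big(&-A_{ij}+q^{-2N-1}\eta_{ia}\otimes\eta_{aj}\\
&+\delta_{ij}Q(2+\mathfrak s\beta/\alpha)H+\delta_{ij}(q^{2N+1}Q^2-Q\beta/\alpha)\,\eta\otimes\eta\Big).
\end{aligned}$$
These are the two formulas of [HS, Theorem 4.2].
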